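\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{calc}{Calculation}[section]
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\score}{sc}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sq}{sq}

\begin{document}

\begin{abstract}
Gilbert and Pollak observed that the squared edge lengths of a minimum
spanning tree in the unit square have a sum bounded independently of the
number of points. The best known bound was about $3.41$, while the four
corners of the square give $3$. We prove that $3$ is the maximum, and that
no other set attains it. More generally, for every $p\ge2$ the maximum sum
of $p$th powers is $\max\{3,2^{p/2}\}$. The proof assigns to each Delaunay
triangle a score involving its area and its angles. A local bound on this
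score disposes of all but a narrow family of configurations, which we treat
separately.
\end{abstract}

\title{Sums of Squares in Minimum Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $X$ be a finite set of points in the plane. A {\em minimum spanning
tree} of $X$ is a tree with vertex set $X$ whose total Euclidean length is
least. We write $\sq(X)$ for the sum of the squares of its edge lengths.
The problem of this paper is to find the largest value of $\sq(X)$ when $X$
lies in the unit square.

Gilbert and Pollak \cite{GP} showed that $\sq(X)$ is bounded by an absolute
constant. The bound $4$ follows from a theorem of Newman
\cite[Problem~57]{New}, which states that every finite set in the unit
square has a closed tour whose squared edge lengths sum to at most $4$.
Aichholzer et al.\ \cite{AAA} lowered the bound for trees to about $3.41$.
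The four corners of the square give $\sq(X)=3$, and it has remained open
whether this is the maximum. We prove that it is.

The corresponding problem for a unit disk whose center belongs to $X$ was
solved by Amb\"uhl \cite{Amb}. For cubes of higher dimension, see
\cite{BM,BCD}, and the recent work of Gordeev \cite{Gor}, whose bounds are
sharp as the dimension tends to infinity.

Our plan is taken from Ferguson's treatment of the pentahedral prism
\cite{Fer}, a step in the Hales program for the Kepler conjecture. There,
space is cut into pieces, and each piece satisfies a relation between a
score and its angles. The angles have known sums, so the relations add up
to a global bound. Cutoffs then confine the difficult cases to a small
range. We do the same with Delaunay triangles. Here the angles record how
often an edge is used by a certain random spanning tree.

\subsection{Minimum spanning trees}
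We use three standard properties of a minimum spanning tree $M$ of $X$.
\begin{enumerate}
\item[(M1)] For every nondecreasing function $f$, the tree $M$ minimizes
$\sum_e f(|e|)$ among all spanning trees of $X$.
\item[(M2)] If the graph joining all pairs at distance at most $t$ has $k$
components, then exactly $k-1$ edges of $M$ are longer than $t$.
\item[(M3)] Deleting an edge $e$ from $M$ divides $X$ into two sets at
distance $|e|$ from each other.
\end{enumerate}
By (M1), any spanning tree gives an upper bound for $\sq(X)$.

\subsection{A Decomposition of the Convex Hull}
Suppose that $X$ is not contained in a line, and let $K$ be its convex hull.
The {\em Voronoi cell} of $v\in X$ is the set of points at least as close to
$v$ as to any other point of $X$. Fix a {\em Delaunay triangulation} of $K$.
This is a triangulation with vertex set $X$ in which no circumscribed disk
has a point of $X$ in its interior. A {\em boundary edge} is an edge lying
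in the boundary of $K$.

\subsection{A Local Scoring Function}
Throughout, we put
\[
\kappa=\frac{2}{\sqrt3}.
\]
For $0<\tau\le\infty$, we define the {\em truncated square} of a length
$\ell$ to be
\[
g_\tau(\ell)=\ell\min\{\ell,\tau\}.
\]
This function is increasing, and it equals $\ell^2$ for $\ell\le\tau$.

Let $T$ be a triangle with sides $\ell_1,\ell_2,\ell_3$ and opposite angles
$\alpha_1,\alpha_2,\alpha_3$. We define its {\em score} by
\[
\score(T)=\sum_{i=1}^3\omega_i\,g_\tau(\ell_i)-\kappa\area(T),
\qquad \omega_i=\frac12-\frac{\alpha_i}{\pi}.
\]
An equilateral triangle with side at most $\tau$ has score $0$.

\subsection{The global bound}
We can now pass from triangles to trees.

\begin{prop}
\label{prop:global}
Let $X$ be a finite set, not contained in a line, with convex hull $K$ and
minimum spanning tree $M$. For $0<\tau\le\infty$,
\[
\sum_{e\in M}g_\tau(|e|)\le\kappa\area(K)
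+\frac12\sum_{\text{boundary edges }e}g_\tau(|e|).
\]
\end{prop}

\begin{proof}
In Lemma~\ref{lem:rays} we construct a random spanning tree from the edges
of the triangulation. It contains an interior edge with probability
$1-(\alpha+\beta)/\pi$, where $\alpha$ and $\beta$ are the two angles
opposite that edge. It contains a boundary edge with probability
$1-\alpha/\pi$, where $\alpha$ is the single opposite angle.

Thus the probability of an edge is the sum of its coefficients $\omega_i$ in
the adjacent triangles, plus $1/2$ if it is a boundary edge. The expected
value of $\sum g_\tau(|e|)$ over the random tree is therefore
\[
\sum_T\bigl(\score(T)+\kappa\area(T)\bigr)
+\frac12\sum_{\text{boundary edges }e}g_\tau(|e|).
\]
By (M1), the sum over $M$ does not exceed this value. In
Lemma~\ref{lem:score} we show that every score is nonpositive, and the
result follows.
\end{proof}

\begin{remark}
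If distinct points of $X$ are at distance at least $1$, then the choice
$\tau=1$ recovers Oler's packing inequality \cite{Oler},
\[
|X|-1\le\kappa\area(K)+\tfrac12\operatorname{perimeter}(K).
\]
Folkman and Graham \cite{FG} proved Oler's inequality by means of
triangulations. The closest precedent for charging squared tree edges to
Delaunay triangles is \cite{Amb}.
\end{remark}

\section{The Four Corners}
We label the corners of the unit square
\[
A=(0,0),\quad B=(1,0),\quad C=(1,1),\quad D=(0,1).
\]
We call a finite subset of the square {\em anchored} if it contains all four
corners. In Lemma~\ref{lem:corner} we show that adding a corner to a set
cannot decrease $\sq$. It is therefore enough to consider anchored sets.

For an anchored set, Proposition~\ref{prop:global} with $\tau=\infty$ gives
\[
\sq(X)\le2+\kappa=3.1547\ldots.
\]
To remove the excess over $3$, we introduce the cutoff
\[
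\tau_0=0.84.
\]
Join two points of an anchored set $X$ when their distance is at most
$\tau_0$. We call the components of the resulting graph the {\em clusters}
of $X$. Points in different clusters are more than $\tau_0$ apart.

Divide the square into four closed quadrants, and assign each point of $X$
to a quadrant containing it. This partitions $X$ into sets
$X_A,X_B,X_C,X_D$, named after their corners. A quadrant has diameter
$1/\sqrt2<\tau_0$, so each of these sets lies in a single cluster. Hence
there are at most four clusters, and each contains a corner. Moreover, (M2)
with $t=1$ shows that no edge of the minimum spanning tree is longer than
$1$.

The proof has three steps.
\begin{enumerate}
\renewcommand{\theenumi}{\Roman{enumi}}
\item If there are at most two clusters, the global bound suffices.
\item If there are at least three clusters, then $X$ lies in two thin strips
along opposite sides of the square.
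\item A bound for each strip, together with one edge joining them, gives
$\sq(X)\le3$.
\end{enumerate}

\begin{remark}
There is little freedom in the choice of cutoff. Step I requires
$\tau_0\le2-\kappa=0.8452\ldots$, while a smaller cutoff makes the strips in
step III thicker.
\end{remark}

\section{The Bound on the Square}
We first deduce the main results from auxiliary bounds, which are proved in
the later sections. The following lemma is step I.

\begin{lem}
\label{lem:two}
An anchored set with at most two clusters satisfies $\sq(X)<3$.
\end{lem}

\begin{proof}
We have $g_{\tau_0}(\ell)\le\tau_0\ell$, and the boundary edges have total
length $4$. Proposition~\ref{prop:global} therefore gives
\[
\sum_{e\in M}g_{\tau_0}(|e|)\le\kappa+2\tau_0.
\]
By (M2), at most one edge of $M$ is longer than $\tau_0$. Its length $\ell$
is at most $1$, so
\[
\ell^2-g_{\tau_0}(\ell)=\ell(\ell-\tau_0)\le1-\tau_0.
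\]
Hence $\sq(X)\le\kappa+1+\tau_0<3$, by Calculation~\ref{c:two}.
\end{proof}

\begin{thm}
\label{thm:main}
Every finite subset $X$ of the unit square satisfies $\sq(X)\le3$. Equality
holds only when $X$ is the set of four corners.
\end{thm}

\begin{proof}
Suppose first that $X$ is anchored. By Lemma~\ref{lem:two}, we may assume
that it has at least three clusters.

Lemma~\ref{lem:sep} then shows that, after a symmetry of the square, $X$ is
the union of a lower set $L\subset[0,1]\times[0,h]$ and an upper set
$U\subset[0,1]\times[1-h',1]$. The set $L$ contains $A$, $B$ and a point
$(x,h)$, and the set $U$ contains $C$ and $D$. The parameters satisfy
\begin{equation}
\label{eq:range}
0\le x\le\tfrac12,\qquad 0\le h<0.326,\qquad 0\le h'\le\min\{h,\,0.18\}.
\end{equation}

In Lemma~\ref{lem:strip} we establish
\[
\sq(L)\le3h^2+\max\{\,1-2x+2x^2+\kappa hx,\ \tfrac12+\kappa h\,\}.
\]
We apply the same lemma to the reflection of $U$, with $0$ in place of $x$.
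Since $\kappa h'<1/2$, this gives
\[
\sq(U)\le1+3h'^2.
\]
Joining the two trees by the edge from $(x,h)$ to $D$, we obtain
\begin{equation}
\label{eq:join}
\sq(X)\le\sq(L)+\sq(U)+(1-h)^2+x^2.
\end{equation}

If the maximum above is attained by its first term, then
\[
\sq(X)\le3-x(2-3x-\kappa h)-(2h-4h^2-3h'^2).
\]
By Calculation~\ref{c:first}, this is at most $3-0.156\,h$.

If the maximum is attained by its second term, we use $x^2\le1/4$ to obtain
\[
\sq(X)\le\tfrac{11}{4}+4h^2-(2-\kappa)h+3h'^2.
\]
By Calculation~\ref{c:second}, this is less than $3$.

Thus $\sq(X)\le3$, and equality requires $h=h'=0$. In that case $L$ and $U$
lie on the bottom and top sides, and the edge $AD$ gives
$\sq(X)\le\sq(L)+\sq(U)+1$. Each of $\sq(L)$ and $\sq(U)$ is the sum of the
squares of positive gaps with total length $1$. Equality therefore forces
$X=\{A,B,C,D\}$.

For a general set $X$, Lemma~\ref{lem:corner} gives
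$\sq(X)\le\sq(X\cup\{A,B,C,D\})\le3$. If equality holds, then $X$ consists
of corners. A proper subset of the corners has $\sq(X)\le2$.
\end{proof}

For $p<2$, fine square grids show that the sum of the $p$th powers of the
edge lengths is unbounded. Theorem~\ref{thm:main} allows us to determine its
maximum for all the remaining exponents.

\begin{thm}
\label{thm:powers}
Let $p\ge2$. The maximum of $\sum_{e\in M}|e|^p$, over minimum spanning
trees $M$ of finite subsets of the unit square, is $\max\{3,2^{p/2}\}$.
\end{thm}

\begin{proof}
The four corners give $3$, and two opposite corners give $2^{p/2}$.

Put $p_0=2\log_23$. In Lemma~\ref{lem:critical} we show that
$\sum|e|^{p_0}\le3$. The sum is a convex function of the exponent, so it is
at most $3$ for $2\le p\le p_0$. For $p>p_0$, we use $|e|\le\sqrt2$ to
obtain
\[
\sum|e|^p\le2^{(p-p_0)/2}\cdot3=2^{p/2}.\qedhere
\]
\end{proof}

\begin{remark}
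These results concern trees. We make no claim about the stronger assertion
that $X$ has a spanning {\em path} whose squared edge lengths sum to at most
$3$.
\end{remark}

\section{The Method of Rays}
We now construct the random tree used in Proposition~\ref{prop:global}.

\begin{lem}
\label{lem:rays}
There is a random spanning tree of $X$, composed of Delaunay edges, which
contains each such edge with probability $1-(\alpha+\beta)/\pi$. Here
$\alpha$ and $\beta$ are the angles opposite the edge, and $\beta=0$ for a
boundary edge.
\end{lem}

\begin{proof}
Choose a unit vector $u$ uniformly at random. Excluding finitely many
directions, we may assume that $\langle\,\cdot\,,u\rangle$ is injective on
$X$, and that none of the rays
\[
\{v+tu:t\ge0\},\qquad v\in X,
\]
meets a vertex of the Voronoi diagram. For $w\in X$, we have
\[
|v+tu-w|^2-t^2=|v-w|^2-2t\langle w-v,u\rangle.
\]
Hence the ray from $v$ stays in the Voronoi cell of $v$ exactly when $v$
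maximizes $\langle\,\cdot\,,u\rangle$ on $X$. Otherwise it leaves the cell
through the edge shared with the cell of a unique point $w$, and
$\langle w-v,u\rangle>0$. In this case we say that $v$ {\em selects} $w$,
and we join $v$ to $w$.

Successive selections increase $\langle\,\cdot\,,u\rangle$, so they lead
from every point to the unique maximizer. The resulting graph is connected
and has $|X|-1$ edges. It is therefore a spanning tree.

Consider a Delaunay edge $e=vw$. The common boundary of the cells of $v$ and
$w$ is the part of the perpendicular bisector of $e$ between the
circumcenters of the two adjacent triangles. It may be a single point, and
it is a half-line if $e$ is a boundary edge. In terms of signed distance
from the midpoint of $e$, it is the interval
\[
\bigl[-\tfrac12|e|\cot\beta,\ \tfrac12|e|\cot\alpha\bigr].
\]
At each of $v$ and $w$, this interval subtends the angle
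\[
(\tfrac\pi2-\alpha)+(\tfrac\pi2-\beta)=\pi-\alpha-\beta.
\]
Thus $v$ selects $w$ with probability $(\pi-\alpha-\beta)/(2\pi)$, and $w$
selects $v$ with the same probability. The two events are disjoint, since
they require opposite signs of $\langle w-v,u\rangle$.
\end{proof}

\begin{remark}
The angles $\pi-\alpha-\beta$ are not new. They are the exterior dihedral
angles in Rivin's description of ideal hyperbolic polyhedra \cite{Riv}.
Dillencourt and Smith \cite{DS} related them to Hamiltonian cycles. Walks
which follow a straight line through Voronoi cells appear in \cite{DFS}.
\end{remark}

\section{Corner Reduction}
The following reduction allows us to assume that the convex hull is a
rectangle.

\begin{lem}
\label{lem:corner}
If a finite set $X$ lies in a rectangle with a corner $c$, then
$\sq(X)\le\sq(X\cup\{c\})$.
\end{lem}

\begin{proof}
Assume that $c\notin X$, and take a minimum spanning tree of $X\cup\{c\}$.
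Two of its edges $cv$ and $cw$ make an angle of at least $\pi/3$. Otherwise
$vw$ would be shorter than the longer of them, and could replace it. Since
the rectangle has a right angle at $c$, the degree of $c$ is at most two.

If the degree is one, delete $c$. If it is two, replace $cv$ and $cw$ by
$vw$. The angle at $c$ is at most $\pi/2$, so $|vw|^2\le|cv|^2+|cw|^2$. In
either case we obtain a spanning tree of $X$ whose sum of squares is no
larger.
\end{proof}

\begin{lem}
\label{lem:box}
If a finite set $X$ lies in a rectangle with sides $w,h\ge0$, then
\[
\sq(X)\le w^2+h^2+\kappa wh.
\]
\end{lem}

\begin{proof}
By enlarging the rectangle slightly and passing to the limit, we may assume
that $w,h>0$. Add the four corners, using Lemma~\ref{lem:corner}, and apply
Proposition~\ref{prop:global} with $\tau=\infty$. The squares of the
boundary edges along one side sum to at most the square of that side.
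\end{proof}

\section{Computations}
We now prove the remaining auxiliary bounds.

\subsection{Triangles}
We begin with the local relation.

\begin{lem}
\label{lem:score}
For every triangle $T$ and every $\tau$, we have $\score(T)\le0$.
\end{lem}

\begin{proof}
Let $r$ be the inradius of $T$. For $\{i,j,k\}=\{1,2,3\}$, we have
\[
\ell_i^2=2\area(T)(\cot\alpha_j+\cot\alpha_k),\qquad
\ell_i=r\Bigl(\cot\frac{\alpha_j}2+\cot\frac{\alpha_k}2\Bigr).
\]
Because the angles sum to $\pi$, we also have
$\omega_j+\omega_k=\alpha_i/\pi$. Therefore
\[
\sum_i\omega_i\ell_i^2=\frac{2\area(T)}{\pi}\sum_i\alpha_i\cot\alpha_i,
\qquad
\sum_i\omega_i\ell_i=\frac r\pi\sum_i\alpha_i\cot\frac{\alpha_i}2.
\]
On $(0,\pi)$, the function $t\cot t$ is less than $1$. It is also concave,
since its second derivative is $2(t\cot t-1)/\sin^2t$. Each of the two sums
on the right is therefore largest when all three angles equal $\pi/3$. This
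gives
\begin{equation}
\label{eq:moments}
\sum_i\omega_i\ell_i^2\le\kappa\area(T),\qquad
\sum_i\omega_i\ell_i\le\sqrt3\,r.
\end{equation}

\emph{The non-obtuse case.}
Here every $\omega_i$ is nonnegative. Since $g_\tau(\ell)\le\ell^2$, the
first relation in \eqref{eq:moments} gives the result.

\emph{The obtuse case.}
Order the sides so that $\ell_1\le\ell_2<\ell_3$. Then $\alpha_3>\pi/2$,
$\alpha_1<\pi/4$ and $\omega_3<0$. It follows that
\[
\omega_2\ell_2+\omega_3\ell_3\le\frac{\alpha_1\ell_2}{\pi}
=\frac r\pi\Bigl(\alpha_1\cot\frac{\alpha_1}2
+\alpha_1\cot\frac{\alpha_3}2\Bigr)
\le\frac r\pi\Bigl(2+\frac\pi4\Bigr)<r.
\]
Put $m_i=\min\{\ell_i,\tau\}$, so that $m_1\le m_2\le m_3$. Using
$\omega_3<0$ and the second relation in \eqref{eq:moments}, we obtain
\begin{align*}
\sum_i\omega_i\,g_\tau(\ell_i)
&\le m_1\sum_i\omega_i\ell_i+(m_2-m_1)(\omega_2\ell_2+\omega_3\ell_3)\\
&\le\sqrt3\,rm_1+r(m_2-m_1)\\
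&\le r\bigl((\sqrt3-1)\ell_1+\ell_2\bigr).
\end{align*}
On the other hand,
\[
\kappa\area(T)=\frac{r(\ell_1+\ell_2+\ell_3)}{\sqrt3}
\ge\frac{r(\ell_1+2\ell_2)}{\sqrt3}.
\]
This lower bound exceeds the preceding upper bound by
$r(\kappa-1)(\ell_2-\ell_1)\ge0$.
\end{proof}

\subsection{Separated clusters}
We next carry out step II.

\begin{lem}
\label{lem:sep}
Let $X$ be an anchored set with at least three clusters. After a symmetry of
the square, $X$ is the disjoint union of sets $L\subset[0,1]\times[0,h]$ and
$U\subset[0,1]\times[1-h',1]$, where $L$ contains $A$, $B$ and a point
$(x,h)$, the set $U$ contains $C$ and $D$, and \eqref{eq:range} holds.
\end{lem}

\begin{proof}
Suppose that the cluster of $A$ contains neither $B$ nor $D$. We claim that
\begin{equation}
\label{eq:small}
X_A\subset[0,0.18)^2.
\end{equation}
Let $(s,t)\in X_A$. By symmetry we may assume that $t\le s\le1/2$. The
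distance from this point to $B$ exceeds $\tau_0$, so
\[
\tau_0^2<(1-s)^2+t^2\le(1-s)^2+s^2.
\]
The right side decreases on $[0,1/2]$, so Calculation~\ref{c:sep} gives
$s<0.18$. This proves the claim, which applies equally at the other corners.

Since there are at least three clusters, at most one pair of corners shares
a cluster. Such a pair cannot be opposite. Indeed, if $A$ and $C$ shared a
cluster, that cluster would be $X_A\cup X_C$. By \eqref{eq:small} and
Calculation~\ref{c:sep}, the distance between $X_A$ and $X_C$ would exceed
$0.64\sqrt2>\tau_0$, which is a contradiction.

After a rotation, we may therefore assume that neither $C$ nor $D$ shares a
cluster with another corner. Put
\[
L=X_A\cup X_B,\qquad U=X_C\cup X_D.
\]
These sets are more than $\tau_0$ apart. Let $h$ be the greatest distance of
a point of $L$ from the bottom side. Let $h'$ be the greatest distance of a
point of $U$ from the top side. Applying \eqref{eq:small} at $C$ and $D$, we
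have $h'<0.18$. If $h<h'$, reflect the square so as to exchange $L$ and $U$.
In either case we arrive at $h'\le\min\{h,0.18\}$.

Let $(x,h)$ be a highest point of $L$. Reflecting left to right if
necessary, we have $x\le1/2$. Its distance from $D$ exceeds $\tau_0$, so
\[
(1-h)^2+\tfrac14>\tau_0^2.
\]
Calculation~\ref{c:sep} gives $h<0.326$.
\end{proof}

\subsection{Strips}
The bound required in step III reduces to a convex function of two
variables.

\begin{lem}
\label{lem:strip}
Let $Y$ be a finite subset of $[0,1]\times[0,h]$ which contains $A$, $B$ and
a point with abscissa $x\le1/2$. Then
\[
\sq(Y)\le3h^2+\max\{\,1-2x+2x^2+\kappa hx,\ \tfrac12+\kappa h\,\}.
\]
\end{lem}

\begin{proof}
Divide $Y$ into the points with abscissa at most $1/2$ and the remaining
points. Let $w_1$ be the largest abscissa in the first part, and let $1-w_2$
be the smallest in the second. Then $x\le w_1\le1/2$ and $0\le w_2\le1/2$.

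Apply Lemma~\ref{lem:box} to each part. Join the two trees by an edge
between points with abscissas $w_1$ and $1-w_2$, whose squared length is at
most $(1-w_1-w_2)^2+h^2$. This gives $\sq(Y)\le3h^2+f(w_1,w_2)$, where
\[
f(w_1,w_2)=w_1^2+w_2^2+(1-w_1-w_2)^2+\kappa h(w_1+w_2).
\]
Since $f$ is convex, its maximum on $[x,1/2]\times[0,1/2]$ occurs at a
vertex. The four values are
\begin{align*}
f(x,0)&=1-2x+2x^2+\kappa hx,\\
f(x,\tfrac12)&=\tfrac12-x(1-2x)+\kappa h(x+\tfrac12),\\
f(\tfrac12,0)&=\tfrac12+\tfrac12\kappa h,\\
f(\tfrac12,\tfrac12)&=\tfrac12+\kappa h.
\end{align*}
Each of the last three is at most $\frac12+\kappa h$.
\end{proof}

\subsection{The critical exponent}
Finally, we treat the exponent at which the four corners and the diagonal
give the same sum. We use Newman's theorem, stated in the Introduction. We
also use the classical fact that among any three points of the unit square,
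two are at distance at most $\sqrt6-\sqrt2$ (see \cite{SM}).

\begin{lem}
\label{lem:critical}
Let $M$ be a minimum spanning tree of a finite subset $X$ of the unit
square, and put $q=\log_23$. Then $\sum_{e\in M}|e|^{2q}\le3$.
\end{lem}

\begin{proof}
Since $|e|^2\le2$, we may assume that $M$ has at least two edges. Let
$a\ge b$ be the two largest squared edge lengths. If $a\le1$, the result
follows from Theorem~\ref{thm:main}, so suppose that $a>1$.

By (M3), Newman's tour contains an edge of squared length at least $a$.
Deleting this edge leaves a spanning tree, so
\[
\sq(X)\le4-a.
\]
If $b\le1$, it follows that
\[
\sum_{e\in M}|e|^{2q}\le a^q+4-2a.
\]
The right side is convex in $a$, and it equals $3$ at both $a=1$ and $a=2$.
This proves the bound when $b\le1$.

Suppose that $b>1$. Delete the two longest edges of $M$, and choose a point
from each of the three components. By (M3), their squared distances are all
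at least $b$. Hence
\[
b\le(\sqrt6-\sqrt2)^2<1.08.
\]
The other squared edge lengths sum to at most $4-2a-b$. Since $q>1$, we
obtain
\[
\sum_{e\in M}|e|^{2q}\le F(a,b),\qquad F(a,b)=a^q+b^q+(4-2a-b)^q.
\]
The function $F$ is convex on the polygon
\[
1\le b\le1.08,\qquad b\le a,\qquad 2a+b\le4.
\]
The vertices of this polygon are $(1,1)$, $(1.08,1.08)$, $(1.46,1.08)$ and
$(1.5,1)$. We have $F(1,1)=3$, and Calculation~\ref{c:powers} shows that the
other three values are smaller.
\end{proof}

\section{Calculations}
We collect the numerical relations used above. Each can be checked by hand.
Recall that $\tau_0^2=0.7056$ and $\kappa<1.155$.

\begin{calc}
\label{c:two}
$\kappa+1+\tau_0<2.995$.
\end{calc}

\begin{calc}
\label{c:sep}
We have
\begin{align*}
0.82^2+0.18^2&=0.7048<\tau_0^2,\\
2\cdot0.64^2&=0.8192>\tau_0^2,\\
0.674^2+0.25&=0.704276<\tau_0^2.
\end{align*}
\end{calc}

\begin{calc}
\label{c:first}
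Assume \eqref{eq:range}. Then $\kappa h<0.377$, so $2-3x-\kappa h>0$. Also
$3h'^2\le0.54\,h$, so
\[
2h-4h^2-3h'^2\ge(2-1.304-0.54)\,h=0.156\,h.
\]
\end{calc}

\begin{calc}
\label{c:second}
Assume \eqref{eq:range}. The convex function $4h^2-0.845\,h$ vanishes at
$h=0$ and equals $0.149634$ at $h=0.326$. Since $2-\kappa>0.845$,
\[
\tfrac{11}4+4h^2-(2-\kappa)h+3h'^2<2.75+0.15+0.0972<3.
\]
\end{calc}

\begin{calc}
\label{c:powers}
Since $2^3<3^2$ and $3^5<2^8$, we have $1.5<q<1.6$. The weighted
arithmetic--geometric mean inequality gives
\[
s^q\le0.4\,s+0.6\,s^2\quad(s\ge1),\qquad
s^q\le\tfrac12(s+s^2)\quad(0\le s\le1).
\]
Consequently,
\begin{align*}
F(1.08,1.08)&<1.132+1.132+0.669<3,\\
F(1.46,1.08)&<1.863+1.132<3,\\
F(1.5,1)&\le1.95+1<3.
\end{align*}
\end{calc}

\begin{thebibliography}{99}

\bibitem{AAA}
O.~Aichholzer, S.~Allen, G.~Aloupis, L.~Barba, P.~Bose, J.-L.~De~Carufel,
J.~Iacono, S.~Langerman, D.~Souvaine, P.~Taslakian and M.~Yagnatinsky,
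\emph{Sum of squared edges for MST of a point set in a unit square},
Japan Conference on Discrete and Computational Geometry and Graphs, 2013.

\bibitem{Amb}
C.~Amb\"uhl, \emph{An optimal bound for the MST algorithm to compute energy
efficient broadcast trees in wireless networks}, Proc.\ ICALP 2005, Lecture
Notes in Comput.\ Sci.\ 3580, 1139--1150.

\bibitem{BCD}
J.~Balogh, F.~C.~Clemen and A.~Dumitrescu, \emph{On a traveling salesman
problem for points in the unit cube}, arXiv:2310.02839.

\bibitem{BM}
B.~Bollob\'as and A.~Meir, \emph{A travelling salesman problem in the
$k$-dimensional unit cube}, Oper.\ Res.\ Lett.\ 11 (1992), 19--21.

\bibitem{DS}
M.~B.~Dillencourt and W.~D.~Smith, \emph{Graph-theoretical conditions for
inscribability and Delaunay realizability}, Discrete Math.\ 161 (1996),
63--77.

\bibitem{DFS}
D.~P.~Dobkin, S.~J.~Friedman and K.~J.~Supowit, \emph{Delaunay graphs are
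almost as good as complete graphs}, Discrete Comput.\ Geom.\ 5 (1990),
399--407.

\bibitem{Fer}
S.~L.~P.~Ferguson, \emph{Sphere packings, V}, arXiv preprint, November 1998.

\bibitem{FG}
J.~H.~Folkman and R.~L.~Graham, \emph{A packing inequality for compact
convex subsets of the plane}, Canad.\ Math.\ Bull.\ 12 (1969), 745--752.

\bibitem{GP}
E.~N.~Gilbert and H.~O.~Pollak, \emph{Steiner minimal trees}, SIAM J.\
Appl.\ Math.\ 16 (1968), 1--29.

\bibitem{Gor}
A.~Gordeev, \emph{Bollob\'as--Meir TSP conjecture holds asymptotically},
arXiv:2603.22010.

\bibitem{New}
D.~J.~Newman, \emph{A Problem Seminar}, Springer, 1982.

\bibitem{Oler}
N.~Oler, \emph{An inequality in the geometry of numbers}, Acta Math.\ 105
(1961), 19--48.

\bibitem{Riv}
I.~Rivin, \emph{A characterization of ideal polyhedra in hyperbolic
$3$-space}, Ann.\ of Math.\ 143 (1996), 51--70.

\bibitem{SM}
J.~Schaer and A.~Meir, \emph{On a geometric extremum problem}, Canad.\
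Math.\ Bull.\ 8 (1965), 21--27.

\end{thebibliography}

\end{document}
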